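\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\eR{\R\cup\{+\infty\}}
\newcommand\E{\varphi}
\newcommand\Eh{\varphi^{H}}
\newcommand\Ew{\varphi^{(\omega)}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ip[2]{\langle#1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[An elementary approach to $j$-elliptic functionals]{An elementary
approach to $j$-elliptic functionals and their semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Chill, Hauer and Kennedy proved that the $j$-subgradient of a proper,
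  lower semicontinuous, $j$-elliptic functional is a classical
  subgradient, identified the underlying functional, and deduced that
  the negative $j$-subgradient generates a nonlinear semigroup. We give
  a short proof of these statements in their full generality. The
  functional is obtained by minimising over the fibres of $j$. Its
  uniqueness and its representation by subgradients come from one
  explicit Riemann sum, and the semigroup, including its regularising
  effect, comes from one estimate for an Euler scheme. No theorem on
  monotone operators, convex duality or nonlinear semigroups is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Many parabolic problems are driven by an energy $\E$ which lives on one
space $V$, while the evolution takes place in a Hilbert space $H$
related to $V$ only through a linear map $j:V\to H$. For the
Dirichlet-to-Neumann operator, for instance, $j$ is a trace map and has
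a large kernel. Arendt and ter Elst \cite{ArEl12} showed how to handle
this situation for sesquilinear forms, and Chill, Hauer and Kennedy
\cite{CHK16} built the nonlinear theory around an operator
$\partial_j\E$ on $H$, the \emph{$j$-subgradient}.

The main result of \cite{CHK16} concerns proper, lower semicontinuous,
$j$-elliptic functionals and has three parts. First,
$\partial_j\E$ is the classical subgradient of a functional $\Eh$ on $H$,
and is maximal monotone up to a shift
\cite[Theorem~2.6 and Corollary~2.7]{CHK16}. Second, up to a constant,
$\Eh$ is given by
\[
  \E_0(u)=\inf\{\E(\hat u)\mid j(\hat u)=u\}
\]
and, for convex $\E$, by each of three further formulae
\cite[Theorem~2.9 and Corollary~2.10]{CHK16}. Third, $-\partial_j\E$
generates a regularising semigroup on the closure of $j(D(\E))$
\cite[Theorem~3.1]{CHK16}.

The original proof starts from the operator. Cyclic monotonicity and
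Rockafellar's representation theorem produce an abstract $\Eh$, and
Minty's theorem gives maximality. Each candidate for $\Eh$ is then shown
to be convex and lower semicontinuous and to have the right subgradient,
so that the Moreau--Rockafellar uniqueness theorem
\cite{Mo65,Rc66,Rc70a} applies. The semigroup is supplied by the theory
of K\=omura and Brezis \cite{Ko67,Br73}. Arendt and Hauer \cite{ArHa20}
later used the identification of $\Eh$ to study the compactness of its
sublevels. In this paper we begin with the sublevels of $\E_0$, and we
prove all three parts without any of the theorems just named.

In Section~\ref{sec.fibres} we observe that, after a shift, $j$ maps the
sublevels of $\E$ onto those of $\E_0$, and that the same holds for the
minimisers of their linear perturbations. This is already the first
part; see Theorem~\ref{thm.subgradient}. In convex analysis $\E_0$ is
known as the image, or infimal postcomposition, of $\E$ under $j$, and
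its calculus is classical \cite{Rc70b,BaCo17}; for a treatment between
Hilbert spaces by conjugation and qualification conditions, see
Brice\~no-Arias and Rold\'an \cite{BrRo21}. The compactness and
minimisation arguments which we use occur, in a different role, in the
proofs of \cite[Theorems~2.6 and~2.9]{CHK16}.

Section~\ref{sec.identification} contains the second part,
Theorem~\ref{thm.identification}. We subdivide a line segment in Minty's
parametrisation \cite{Mi62} of the operator and evaluate Rockafellar's
sum \cite{Rc66} along the resulting chain. This yields uniqueness and
both supremum formulae at once, and no property of the suprema has to be
checked beforehand. The conclusion of Lemma~\ref{lem.chain} is
classical, and the closest argument known to us is Moreau's proof of
uniqueness by proximal maps \cite{Mo65}. Ours can be read as a discrete
version of it which needs neither envelopes nor conjugates. For another
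constructive proof, valid in Banach spaces, see Konstantinov and Zlateva
\cite{KoZl22}. Weakly closed maps $j$ are covered in
Section~\ref{sec.closed}.

Section~\ref{sec.semigroup} is devoted to the third part,
Theorem~\ref{thm.generation}. At that point one could simply quote
\cite{Br73}, as is done in \cite{CHK16}, but a direct proof is short. It
treats semiconvex energies and arbitrary initial values in a single
passage to the limit, without Yosida approximation, chain rule or
perturbation theorem. The ingredients have a long history. Time
discretisation was used by Crandall and Liggett \cite{CrLi71} and, for
subgradients, by Nochetto, Savar\'e and Verdi \cite{NSV00}. Our estimate
\eqref{eq.main} is a discrete form of the weighted energy estimate of
Brezis \cite{Br73}, and in the convex case such bounds are familiar from
the proximal point algorithm \cite{Gu91,GuYa23}. The limit is identified
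through an integral inequality in the manner of B\'enilan \cite{Be72}.

Apart from basic facts on weak topologies, we rely on only two results:
closed convex subsets of a locally convex space are weakly closed
\cite[Theorem~3.12]{Ru73}, and a Lipschitz function from an interval
into a Hilbert space is differentiable almost everywhere and is the
integral of its derivative \cite[Appendice]{Br73}.

\section{The $j$-subgradient and its functional}
\label{sec.subgradient}

\subsection{Definitions and minimisation over fibres}
\label{sec.fibres}

We work in the setting of \cite{CHK16}. Thus $V$ is a real locally
convex space, $H$ is a real Hilbert space, and $j:V\to H$ is linear and
continuous for the weak topologies. Operators on $H$ are subsets of
$H\times H$. An operator $A$ is \emph{monotone} if $\ip{f-g}{u-v}\ge0$
for all $(u,f),(v,g)\in A$, and \emph{maximal monotone} if moreover it
has no proper monotone extension.

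For $\E:V\to\eR$ and $\omega\in\R$ we write
\[
  D(\E):=\{\E<+\infty\},\qquad
  \Ew:=\E+\tfrac{\omega}{2}\norm{j(\cdot)}^2 .
\]
The functional $\E$ is \emph{proper} if $D(\E)\ne\emptyset$, \emph{lower
semicontinuous} if its sublevels $\{\E\le c\}$, $c\in\R$, are closed,
and \emph{coercive} if they are relatively weakly compact. It is
\emph{$j$-semiconvex} if some $\Ew$ is convex, and \emph{$j$-elliptic}
if $\Ew$ is convex and coercive for some $\omega\ge0$. A pair $(u,f)$
belongs to the \emph{$j$-subgradient} $\partial_j\E$ if $u=j(\hat u)$
for some $\hat u\in D(\E)$ satisfying
\[
  \liminf_{t\searrow0}\frac{\E(\hat u+t\hat v)-\E(\hat u)}{t}
  \ge\ip{f}{j(\hat v)}\qquad\text{for all }\hat v\in V .
\]
When $V=H$ and $j=I$, the letter $j$ is dropped from all these terms.

Differentiating the quadratic term gives
\begin{equation}\label{eq.shift}
  \partial_j\Ew=\omega I+\partial_j\E .
\end{equation}
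If $\E$ is proper and convex, then its difference quotients are
nondecreasing in $t$, and so
\begin{equation}\label{eq.argmin}
  (u,f)\in\partial_j\E\quad\Longleftrightarrow\quad
  u\in j\big(\argmin\,(\E-\ip{f}{j(\cdot)})\big).
\end{equation}
For $j=I$ this is the usual subgradient inequality
$\E(v)\ge\E(u)+\ip{f}{v-u}$, $v\in H$. Adding two such inequalities
shows that the subgradient of a convex functional on $H$ is monotone.

With the convention $\inf\emptyset=+\infty$, we put
\[
  \E_0(u):=\inf_{j(\hat u)=u}\E(\hat u)\qquad(u\in H).
\]

\begin{theorem}\label{thm.subgradient}
  Let $\E$ be proper, lower semicontinuous and $j$-elliptic, and let
  $\omega\ge0$ be such that $\Ew$ is convex and coercive.
  \begin{itemize}
  \item[(a)] The infimum defining $\E_0$ is attained on every non-empty
    fibre, $D(\E_0)=j(D(\E))$, and
    $\psi:=\E_0+\frac{\omega}{2}\norm{\cdot}^2$ is convex with weakly
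    compact sublevels. In particular, $\E_0$ is proper, lower
    semicontinuous and elliptic.
  \item[(b)] One has $\partial_j\E=\partial\E_0$.
  \item[(c)] The operator $\mu I+\partial_j\E$ is surjective for every
    $\mu>\omega$, and $\omega I+\partial_j\E$ is maximal monotone. If
    $\E$ is convex, then $\partial_j\E$ itself is maximal monotone.
  \end{itemize}
\end{theorem}

\begin{proof}
  (a) Since $\norm{j(\cdot)}^2$ is weakly lower semicontinuous, the
  convex sets $\{\Ew\le c\}$ are closed. They are therefore weakly
  closed and, by coercivity, weakly compact. Consequently $\Ew$ attains
  its minimum on every non-empty weakly closed set, and in particular on
  every non-empty fibre of $j$. As $\Ew-\E$ is constant on each fibre,
  $\E$ attains its minimum there too, and
  \begin{equation}\label{eq.psi}
    \psi(u)=\min_{j(\hat u)=u}\Ew(\hat u),\qquad
    \{\psi\le c\}=j\big(\{\Ew\le c\}\big).
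  \end{equation}
  The first identity shows that $\psi$ is convex with effective domain
  $j(D(\E))$, and the second that its sublevels are weakly compact.

  (b) Let $f\in H$. Minimising first over each fibre, we see from
  \eqref{eq.psi} that
  \[
    \argmin\,(\psi-\ip{f}{\cdot})
    =j\big(\argmin\,(\Ew-\ip{f}{j(\cdot)})\big).
  \]
  By \eqref{eq.argmin} this says that $\partial\psi=\partial_j\Ew$. Now
  subtract $\omega I$, using \eqref{eq.shift}.

  (c) Let $\mu>\omega$ and $x\in H$. The convex function
  $q:=\frac{\mu-\omega}{2}\norm{\cdot}^2-\ip{x}{\cdot}$ is weakly lower
  semicontinuous and bounded below. Hence $\psi+q$ has weakly compact
  sublevels, and so it has a minimiser $u$. By \eqref{eq.argmin},
  \eqref{eq.shift} and (b), $x\in\mu u+\partial_j\E(u)$.

  Let $A:=\omega I+\partial_j\E=\partial\psi$. If $\E$ is convex, then
  so is $\E_0$, and we may also take $A:=\partial_j\E=\partial\E_0$. In
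  either case $A$ is monotone and $\lambda I+A$ is surjective for some
  $\lambda>0$. Given $(v,g)$ such that $A\cup\{(v,g)\}$ is monotone,
  choose $(u,f)\in A$ with $\lambda u+f=\lambda v+g$. Then
  $0\le\ip{f-g}{u-v}=-\lambda\norm{u-v}^2$, whence $(v,g)=(u,f)\in A$.
\end{proof}

\subsection{Identification of the functional}
\label{sec.identification}

Given an operator $A$ on $H$ and a base point $(u_0,f_0)\in A$, we
define for $u\in H$
\[
  R_A(u):=\sup\Big\{\sum_{i=0}^n\ip{f_i}{u_{i+1}-u_i}\;\Big|\;
  n\in\N,\ (u_1,f_1),\dots,(u_n,f_n)\in A,\ u_{n+1}=u\Big\}.
\]

\begin{lemma}\label{lem.chain}
  Suppose that $\mu I+A$ is surjective for all large $\mu$. If
  $\chi:H\to\eR$ is convex and lower semicontinuous and
  $A\subseteq\partial\chi$, then for every $u\in H$
  \[
    \chi(u_0)+R_A(u)
    =\sup_{(v,f)\in A}\big\{\chi(v)+\ip{f}{u-v}\big\}=\chi(u).
  \]
\end{lemma}

\begin{proof}
  Along any chain in $A$, the subgradient inequality gives
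  \begin{equation}\label{eq.squeeze}
    \ip{f_i}{u_{i+1}-u_i}\le\chi(u_{i+1})-\chi(u_i)
    \le\ip{f_{i+1}}{u_{i+1}-u_i}\qquad(0\le i<n).
  \end{equation}
  Summing the left-hand inequalities, we obtain
  \[
    \chi(u_0)+\sum_{i=0}^n\ip{f_i}{u_{i+1}-u_i}
    \le\chi(u_n)+\ip{f_n}{u-u_n}\le\chi(u).
  \]
  It remains to prove that $\chi(u)\le\chi(u_0)+R_A(u)$, and we may
  assume that $R_A(u)$ is finite.

  For large $\mu>0$, choose $v_\mu$ with $\mu(u-v_\mu)\in A(v_\mu)$ and
  put $d:=\mu u-(\mu u_0+f_0)$. For $n\ge1$, choose $(u_i,f_i)\in A$
  with
  \[
    \mu u_i+f_i=\mu u_0+f_0+\tfrac{i}{n}\,d\quad(1\le i\le n),\qquad
    (u_n,f_n)=(v_\mu,\mu(u-v_\mu)).
  \]
  Since $4\ip{a}{b}\le\norm{a+b}^2$, the outer terms in
  \eqref{eq.squeeze} differ by
  \[
    \ip{f_{i+1}-f_i}{u_{i+1}-u_i}\le\frac{\norm{d}^2}{4\mu n^2}.
  \]
  We sum the right-hand inequalities in \eqref{eq.squeeze}, add
  $\ip{f_n}{u-u_n}=\mu\norm{u-v_\mu}^2$ to both sides, and let
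  $n\to\infty$. The total error $\norm{d}^2/(4\mu n)$ disappears, and
  \[
    \chi(v_\mu)+\mu\norm{u-v_\mu}^2\le\chi(u_0)+R_A(u).
  \]
  As $\chi(v_\mu)\ge\chi(u_0)+\ip{f_0}{v_\mu-u_0}$, this forces
  $v_\mu\to u$ as $\mu\to\infty$. Lower semicontinuity of $\chi$
  finishes the proof.
\end{proof}

The other three functionals of \cite{CHK16} are
\begin{align*}
  \E_1(u)&:=\sup_{U\ni u\text{ open}}\ \inf_{j(\hat v)\in U}\E(\hat v),\\
  \E_2(u)&:=\E_0(u_0)+R_{\partial_j\E}(u),\\
  \E_3(u)&:=\sup_{(v,f)\in\partial_j\E}\big\{\E_0(v)+\ip{f}{u-v}\big\},
\end{align*}
where the base point $(u_0,f_0)\in\partial_j\E$ is arbitrary.

\begin{theorem}\label{thm.identification}
  Let $\E$ be proper, lower semicontinuous and $j$-elliptic.
  \begin{itemize}
  \item[(a)] One has $\E_0=\E_1$. If $\E$ is convex, then
    $\E_0=\E_1=\E_2=\E_3$.
  \item[(b)] If $\Eh:H\to\eR$ is semiconvex and lower semicontinuous and
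    $\partial_j\E\subseteq\partial\Eh$, then $\Eh=\E_0+c$ for some
    $c\in\R$. In particular, $D(\Eh)=j(D(\E))$.
  \end{itemize}
\end{theorem}

\begin{proof}
  (a) We have $\E_1(u)=\sup_U\inf_U\E_0$, which equals $\E_0(u)$ because
  $\E_0$ is lower semicontinuous. If $\E$ is convex, then by
  Theorem~\ref{thm.subgradient} we may apply Lemma~\ref{lem.chain} to
  $A=\partial_j\E$ and $\chi=\E_0$. Its conclusion reads
  $\E_2=\E_3=\E_0$.

  (b) Choose $\nu\ge0$ so large that both
  $\Eh+\frac{\nu}{2}\norm{\cdot}^2$ and
  $\E_0+\frac{\nu}{2}\norm{\cdot}^2$ are convex. Their subgradients
  contain $A:=\nu I+\partial_j\E$, so by Lemma~\ref{lem.chain} each of
  them differs from $R_A$ by a constant.
\end{proof}

\begin{remark}
  The inclusion $\partial_j\E\subseteq\partial\Eh$, proved in
  \cite[Corollaries~2.5 and~2.7]{CHK16} without coercivity, is also
  immediate. Let $\E$ be convex with $\partial_j\E\ne\emptyset$. For
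  $(v,f)\in\partial_j\E$, \eqref{eq.argmin} shows that $\E_0(v)$ is
  finite and $\E_0\ge\E_0(v)+\ip{f}{\cdot-v}$. Thus the convex, lower
  semicontinuous functional $\E_3$ agrees with $\E_0$ at every such $v$,
  and hence $\partial_j\E\subseteq\partial\E_3$. The $j$-semiconvex case
  follows from \eqref{eq.shift}. The resulting $\Eh$ is elliptic, since
  adding $\frac12\norm{\cdot}^2$ to a functional with a continuous
  affine minorant makes its sublevels bounded.
\end{remark}

\subsection{Weakly closed maps $j$}
\label{sec.closed}

Suppose that $j$ is only defined on a subspace $D(j)\subseteq V$ and has
a weakly closed graph $G\subseteq V\times H$. The vectors $\hat u$,
$\hat v$ in the definitions are then restricted to $D(j)$, properness
means $D(\E)\cap D(j)\neq\emptyset$, and $\Ew:=+\infty$ outside $D(j)$.
Following \cite[Section~2.4]{CHK16}, we replace $V$ by $G$, the map $j$
by the second projection, and $\E$ by $(\hat u,u)\mapsto\E(\hat u)$. This
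changes neither $\partial_j\E$ nor $\E_0,\dots,\E_3$, and it preserves
convexity and lower semicontinuity.

Ellipticity is preserved if $\omega$ is replaced by $\omega+1$. Indeed,
by the Hahn--Banach theorem the proper, convex, lower semicontinuous
functional $\E(\hat u)+\frac{\omega}{2}\norm{u}^2$ on $G$ has a minorant
$\ell(\hat u)+\ip{a}{u}+b$ with $\ell\in V'$, $a\in H$, $b\in\R$. On a
sublevel of $\E(\hat u)+\frac{\omega+1}{2}\norm{u}^2$, the component
$\hat u$ stays in a weakly compact set, on which $\ell$ is bounded. Hence
$\frac12\norm{u}^2+\ip{a}{u}$ is bounded above there, and so $u$ stays
in a ball. The sublevel, being closed and convex, is thus weakly
compact. All three theorems of this paper therefore hold for weakly
closed $j$, with $\omega+1$ in place of $\omega$.

\section{Generation of the semigroup}
\label{sec.semigroup}

\begin{theorem}\label{thm.generation}
  Let $\E$ and $\omega$ be as in Theorem~\ref{thm.subgradient}. For
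  every $u_0\in\overline{j(D(\E))}$ there is exactly one
  \[
    u\in C(\R_+;H)\cap W^{1,\infty}_{\mathrm{loc}}((0,\infty);H)
  \]
  such that
  \begin{equation}\label{eq.flow}
    \dot u+\partial_j\E(u)\ni0\quad\text{a.e.\ on }(0,\infty),\qquad
    u(0)=u_0 .
  \end{equation}
  The maps $S(t)u_0:=u(t)$ form a strongly continuous semigroup on
  $\overline{j(D(\E))}$, and $S(t)$ is Lipschitz continuous with
  constant $e^{\omega t}$. If $\E$ is convex, then each $S(t)$ is a
  contraction.
\end{theorem}

\begin{proof}
  Let $\psi$ be as in Theorem~\ref{thm.subgradient} and put
  $A:=\partial\psi=\omega I+\partial_j\E$, so that the inclusion in
  \eqref{eq.flow} reads $\omega u-\dot u\in A(u)$. Having weakly compact
  sublevels, $\psi$ has a minimiser $z$. After adding a constant to $\E$
  we may assume that $\psi\ge\psi(z)=0$. For $h>0$ the resolvent
  $J_h:=(I+hA)^{-1}$ is everywhere defined by
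  Theorem~\ref{thm.subgradient}(c). It is a single-valued contraction by
  monotonicity, and $J_hz=z$. We first construct a solution on a given
  interval $[0,T]$.

  \smallskip\noindent\emph{1st step: the discrete estimate.}
  Let $h=T/N$ with $N\in\N$, and define, for $1\le n\le N$,
  \[
    x_0:=u_0,\qquad x_n:=J_h\big((1+\omega h)x_{n-1}\big),\qquad
    d_n:=x_n-x_{n-1}.
  \]
  In other words,
  \begin{equation}\label{eq.scheme}
    \omega x_{n-1}-d_n/h\in A(x_n).
  \end{equation}
  As $J_h$ is a contraction fixing $z$, each of the quantities
  $\norm{x_n-z}+\norm{z}$ and $\norm{d_n}$ grows at most by the factor
  $1+\omega h$ in one step. Hence
  \begin{equation}\label{eq.growth}
    \norm{x_n}\le r:=e^{\omega T}(\norm{u_0-z}+\norm{z}),\qquad
    \norm{d_n}\le e^{\omega T}\norm{d_k}\quad(1\le k\le n).
  \end{equation}
  By \eqref{eq.scheme} and the subgradient inequality, every
  $y\in D(\psi)$ satisfies
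  \[
    \ip{d_n}{x_n-y}+h\psi(x_n)\le h\psi(y)+\omega rh\norm{x_n-y}.
  \]
  Take for $y$ first a fixed $v\in D(\psi)$ and then, if $n\ge2$, the
  point $x_{n-1}$. Using
  $2\omega rh\norm{d_n}\le\omega^2r^2h^2+\norm{d_n}^2$ in the second
  case, we get
  \begin{align*}
    \norm{x_n-v}^2-\norm{x_{n-1}-v}^2+\norm{d_n}^2+2h\psi(x_n)
      &\le2h\big(\psi(v)+\omega r(r+\norm{v})\big),\\
    \norm{d_n}^2+2h\psi(x_n)-2h\psi(x_{n-1})&\le\omega^2r^2h^2 .
  \end{align*}
  Add $n-1$ times the second inequality to the first (for $n=1$ nothing
  is added) and sum over the steps. The terms containing $\psi(x_k)$
  telescope to $2nh\psi(x_n)\ge0$, and so
  \begin{equation}\label{eq.main}
    \norm{x_n-v}^2+\sum_{k=1}^nk\norm{d_k}^2\le\norm{u_0-v}^2+C_v\,nh,
  \end{equation}
  where $C_v:=2\psi(v)+2\omega r(r+\norm{v})+\omega^2r^2T$.

  By \eqref{eq.growth}, the sum in \eqref{eq.main} is at least
  $\frac12n^2e^{-2\omega T}\norm{d_n}^2$. Choosing $v=z$, we find
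  $\norm{d_n}\le M/n$ with $M$ independent of $n$ and $h$. Let $u_h$ be
  the piecewise affine function on $[0,T]$ with $u_h(nh)=x_n$. The last
  bound, \eqref{eq.main} and the convexity of $\norm{\cdot}^2$ give
  \begin{equation}\label{eq.bounds}
    \norm{\dot u_h(t)}\le M/t\quad\text{a.e.},\qquad
    \norm{u_h(t)-v}^2\le\norm{u_0-v}^2+C_v\,t .
  \end{equation}

  \smallskip\noindent\emph{2nd step: convergence.}
  Fix $\delta\in(0,T)$. If $t\ge\delta$ and $(n-1)h<t<nh$, then $u_h(t)$
  is within $\norm{d_n}\le Mh/\delta$ of both $x_{n-1}$ and $x_n$. By
  \eqref{eq.scheme}, \eqref{eq.growth} and \eqref{eq.bounds}, it follows
  that, almost everywhere on $[\delta,T]$,
  \begin{equation}\label{eq.approx}
    (u_h,\ \omega u_h-\dot u_h)\text{ is bounded and lies within }O(h)
    \text{ of }A,
  \end{equation}
  uniformly in $t$ and $h$. For two step sizes $h$ and $h'$, the
  monotonicity of $A$ therefore yields a constant $K_\delta$ with
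  \[
    \frac{d}{dt}\norm{u_h-u_{h'}}^2
    \le2\omega\norm{u_h-u_{h'}}^2+K_\delta(h+h')
    \qquad\text{a.e.\ on }[\delta,T].
  \]
  Using Gronwall's lemma on $[\delta,T]$ and \eqref{eq.bounds} on
  $[0,\delta]$, we obtain
  \[
    \sup_{[0,T]}\norm{u_h-u_{h'}}^2\le e^{2\omega T}
    \big(4\norm{u_0-v}^2+4C_v\delta+K_\delta T(h+h')\big).
  \]
  The right-hand side is as small as we please if we choose first
  $v\in D(\psi)=j(D(\E))$ close to $u_0$, then $\delta$, and then $h$
  and $h'$ small. Thus $u_h$ converges uniformly to a continuous
  function $u$ with $u(0)=u_0$. By \eqref{eq.bounds}, $u$ is Lipschitz
  continuous on every interval $[\delta,T]$.

  \smallskip\noindent\emph{3rd step: the equation.}
  Let $(v,g)\in A$ and $0<s<t\le T$. By \eqref{eq.approx} and
  monotonicity, $\ip{\dot u_h}{u_h-v}\le\ip{\omega u_h-g}{u_h-v}+O(h)$
  almost everywhere on $[s,T]$. Integrating and letting $h\to0$ gives
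  \[
    \tfrac12\norm{u(t)-v}^2-\tfrac12\norm{u(s)-v}^2
    \le\int_s^t\ip{\omega u(\tau)-g}{u(\tau)-v}\,d\tau .
  \]
  If $u$ is differentiable at $s$, we divide by $t-s$ and let
  $t\searrow s$ to find
  \[
    \ip{\omega u(s)-\dot u(s)-g}{u(s)-v}\ge0
    \qquad\text{for all }(v,g)\in A .
  \]
  Since $A$ is maximal monotone, $\omega u(s)-\dot u(s)\in A(u(s))$.

  \smallskip\noindent\emph{4th step: uniqueness and the semigroup law.}
  For two solutions $u$ and $\tilde u$, monotonicity gives
  $\frac{d}{dt}\norm{u-\tilde u}^2\le2\omega\norm{u-\tilde u}^2$ almost
  everywhere. By Gronwall's lemma and continuity at $0$,
  \[
    \norm{u(t)-\tilde u(t)}\le e^{\omega t}\norm{u(0)-\tilde u(0)} .
  \]
  If $\E$ is convex, then $\partial_j\E$ is monotone and the same
  argument works with $0$ in place of $\omega$. In particular, solutions
  are unique, and those constructed for different $T$ fit together to a
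  solution on $\R_+$. It lies in $j(D(\E))$ for almost every $t$, hence
  in the closure of this set for every $t$. The identity
  $S(t+s)=S(t)S(s)$ now follows from uniqueness, and strong continuity
  is the continuity of $u$.
\end{proof}

\end{document}
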